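\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}
\title[Monomial submodules]{Monomial submodules reduce a $p$-summable
perturbation of the $d$-shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arveson proved that if an invariant subspace $M$ of a finite rank
$d$-shift $(S_1,\dots,S_d)$ is generated by monomials, then its
projection commutes with each $S_k$ modulo $\mathcal L^p$, for all
$p>2d$. We give a short proof from first principles. Regard $S_k$ as
a direct sum of unilateral weighted shifts, and replace the first $q$
weights of every summand by zero. This changes $S_k$ by an operator
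in $\mathcal L^p$, and for large $q$ the new operator has $M$ as a
reducing subspace.

The argument yields the sharp range $p>2d-2$. We also derive the
known consequences for the quotient module.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

This note gives a simpler proof of the main theorem of \cite{Arv05},
which says that the commutators of the $d$-shift with the projection
onto a monomial submodule are $p$-summable for $p>2d$. We leave the
projection alone and perturb the shift so that the commutators
vanish. The perturbation is explicit, and it depends on the submodule
only through a bound on the exponents of its generators.

Let us recall why such commutators are of interest. A commuting
$d$-tuple $\bar T=(T_1,\dots,T_d)$ of operators on a Hilbert space
$H$ has a Dirac operator \cite{Arv02}, acting on
$H\otimes\Lambda\mathbb C^d$ by
$$
D=B+B^*,\qquad B=T_1\otimes C_1+\dots+T_d\otimes C_d.
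$$
Here the $C_k$ are the creation operators on the exterior algebra
$\Lambda\mathbb C^d$, so that $C_iC_j+C_jC_i=0$ and
$C_i^*C_j+C_jC_i^*=\delta_{ij}\mathbf 1$. One calls $\bar T$
{\em Fredholm} when $D$ is Fredholm. This is the property that makes
Arveson's index formula for the curvature invariant stable under
perturbation. It can be checked with the following case of
\cite[Proposition 1.1]{Arv05}, in which $[X,Y]$ stands for $XY-YX$.

\begin{prop}\label{P:fred}
If $\mathbf 1-\sum_kT_kT_k^*$ and all the operators $[T_i^*,T_j]$ are
compact, then $\bar T$ is Fredholm.
\end{prop}

\begin{proof}
The relations among the $C_k$ give $B^2=0$, and then
$$
D^2=B^*B+BB^*=\sum_kT_kT_k^*\otimes\mathbf 1
+\sum_{i,j}[T_i^*,T_j]\otimes C_i^*C_j .
$$
Hence $D$ is its own inverse modulo compact operators.
\end{proof}

\begin{rem}[Earlier proofs]\label{R:earlier}
Arveson \cite{Arv05} splits a monomial submodule $M$ into
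$\overline{S_kM}$ and $M\ominus S_kM$. He handles the first summand
with the von Neumann algebra of a torus action. He locates the second
by computing the spectral subspaces of $M$ and $\overline{S_kM}$, and
estimates $S_k^*$ there by hyponormality.

Douglas \cite{Dou06} treats general commuting weighted shifts. He
cuts $M$ at the largest exponents of its generators, one variable at
a time, and argues by induction on $d$. Shalit \cite{Sha11} combines
stable polynomial division with an inequality of Guo and Wang
\cite{GW08} for principal submodules. Kennedy \cite{Ken15} writes $M$
as a closed algebraic sum of essentially normal submodules and
applies a theorem of \cite{Arv07}. For scalar ideals, Douglas,
Jabbari, Tang and Yu \cite{DJTY18} compute the commutators when the
exponents outside the ideal form a box, and pass to the general case
through a long exact sequence.

Proofs for arbitrary graded submodules have recently been given by
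Bruce and Dor-On \cite{BD26} and by Ding, Fang and Tang \cite{DFT26}.
Those results are much deeper, and they rely on limits of ideals and
on $L^2$ estimates from several complex variables.
\end{rem}

The closest predecessor of our argument is Arveson's own, and two
ingredients come from it: the use of finite generation to bound the
exponents of the generators, and the summability of the weights of
$S_k$ on monomials of bounded degree in $z_k$. Both are proved below
in a few lines. The step we have not found in earlier work is the
passage to a perturbed shift that $M$ reduces (Lemma \ref{L:reduce}).
It replaces all analysis of the structure of $M$. We need no group
action, no decomposition of $M$, no induction and no division
estimate.

The results are stated in Section \ref{S:statement}. The entire proof
of the theorem is in Section \ref{S:proofs}, and the quotient module
is treated in Section \ref{S:quot}.

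\section{Statement of Results}\label{S:statement}

Fix positive integers $d$ and $r$, and put
$\mathbb N=\{0,1,2,\dots\}$. We order $\mathbb N^d$ coordinatewise,
denote its unit vectors by $e_1,\dots,e_d$, and write
$|n|=n_1+\dots+n_d$. The space $H^2$ is the completion of
$\mathbb C[z_1,\dots,z_d]$ in the inner product for which the
functions $z^n=z_1^{n_1}\cdots z_d^{n_d}$ are orthogonal and
$$
\|z^n\|^2=\frac{n_1!\cdots n_d!}{|n|!}.
$$
The $d$-shift of rank $r$ consists of the operators $S_k$ of
multiplication by $z_k$ on $H^2\otimes\mathbb C^r$. In terms of the
orthonormal basis $u_n=z^n/\|z^n\|$ of $H^2$,
\begin{equation}\label{E:shift}
S_k(u_n\otimes\zeta)=w_k(n)\,u_{n+e_k}\otimes\zeta,\qquad
w_k(n)=\Big(\frac{n_k+1}{|n|+1}\Big)^{1/2}.
\end{equation}

A {\em monomial} is a vector $z^n\otimes\zeta$, where
$\zeta\in\mathbb C^r$ is arbitrary. A {\em submodule} is a closed
subspace invariant under $S_1,\dots,S_d$. For $p>0$, $\mathcal L^p$
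is the two-sided ideal of operators $X$ with $\trace|X|^p<\infty$.

\begin{thm}\label{T:main}
Suppose that the submodule $M$ of $H^2\otimes\mathbb C^r$ is
generated by a set of monomials, finite or infinite, and let $P_M$ be
its orthogonal projection. Then each $S_k$ can be written as
$R_k+L_k$, where $R_k$ commutes with $P_M$ and $L_k\in\mathcal L^p$
for all $p>2d-2$. Consequently
$$
P_MS_k-S_kP_M\in\mathcal L^p,\qquad p>2d-2,\quad 1\leq k\leq d.
$$
\end{thm}

For $p>2d$ the last assertion is \cite[Theorem 2.1]{Arv05}.

\begin{cor}\label{C:main}
With $M$ as above, let $T_k$ be the compression of $S_k$ to
$M^\perp$, and let $\mathcal A$ be the unital $*$-algebra generated
by $T_1,\dots,T_d$. Let $s\geq1$ be such that the homogeneous
elements of degree $m$ in $M^\perp$ form a space of dimension
$O(m^{s-1})$; one may always take $s=d$. Then
\begin{enumerate}
\item[(i)] for all $p>s$, $\mathcal L^p$ contains the commutator
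ideal of $\mathcal A$, and
\item[(ii)] $(T_1,\dots,T_d)$ is Fredholm.
\end{enumerate}
\end{cor}

The case $s=d$ is \cite[Corollary 2.2]{Arv05}. The refinement to
smaller $s$ is due to Douglas \cite{Dou06}; see also \cite{Sha11}.

\begin{rem}[Sharpness of the exponent]
Let $d\geq2$ and $r=1$, and let $M$ be generated by $z_1$. Then
$[P_M,S_1]$ agrees with $S_1$ on the $u_n$ with $n_1=0$, and vanishes
on the other $u_n$. Its nonzero singular values are
$(1+|m|)^{-1/2}$, $m\in\mathbb N^{d-1}$. Since
$\binom{j+d-2}{d-2}$ of these indices have $|m|=j$, the commutator is
not in $\mathcal L^{2d-2}$. We note that for $r=1$ the range
$p>2d-2$ can also be extracted from the estimates in
\cite[Section 4]{Sha11}.
\end{rem}

\section{Proofs}\label{S:proofs}

We begin with a standard finiteness statement. It is a special case
of Hilbert's basis theorem, but the usual subsequence proof of
Dickson's lemma \cite{Dic13} gives it directly.

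\begin{lem}\label{L:finite}
Every set of monomials in $H^2\otimes\mathbb C^r$ has a finite subset
that generates the same submodule.
\end{lem}

\begin{proof}
If not, the set contains a sequence $g_j=z^{\nu(j)}\otimes\zeta_j$ in
which no term lies in the submodule generated by its predecessors.
Every sequence in $\mathbb N$ has a nondecreasing subsequence, so
after $d$ extractions we may assume $\nu(1)\leq\nu(2)\leq\cdots$.
As $\mathbb C^r$ is finite-dimensional, some $\zeta_j$ has the form
$\sum_{i<j}c_i\zeta_i$. Then
$g_j=\sum_{i<j}c_iz^{\nu(j)-\nu(i)}g_i$, a contradiction.
\end{proof}

Now let $M$ be as in Theorem \ref{T:main}. Choose a finite set $G$ of
monomials generating $M$, and an integer $q\geq1$ such that no
variable occurs in $G$ to a power greater than $q$. Define $R_k$ by
erasing the weights of $S_k$ that have $n_k<q$:
\begin{equation}\label{E:split}
R_k(u_n\otimes\zeta)=
\begin{cases}
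w_k(n)\,u_{n+e_k}\otimes\zeta,& n_k\geq q,\\
0,& n_k<q,
\end{cases}
\qquad\quad L_k=S_k-R_k.
\end{equation}
The theorem amounts to the following two statements.

\begin{lem}\label{L:reduce}
$M$ is invariant under both $R_k$ and $R_k^*$.
\end{lem}

\begin{lem}\label{L:small}
$L_k\in\mathcal L^p$ for all $p>2d-2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L:reduce}]
$M$ is the closed span of the vectors
$$
\xi=u_n\otimes\zeta,\qquad z^\nu\otimes\zeta\in G,\quad n\geq\nu .
$$
For such a vector, $R_k\xi$ is either $0$ or $S_k\xi$, so it lies in
$M$. If $n_k\leq q$, then $R_k^*\xi=0$. If $n_k>q$, then $R_k^*\xi$
is a multiple of $u_{n-e_k}\otimes\zeta$; and this lies in $M$
because $n_k-1\geq q\geq\nu_k$ gives $n-e_k\geq\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:small}]
The operator $L_k^*L_k$ is diagonal. It multiplies $u_n\otimes\zeta$
by $w_k(n)^2$ if $n_k<q$, and by $0$ otherwise. Writing $m$ for the
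list of coordinates of $n$ other than $n_k$, we obtain
$$
\trace|L_k|^p=r\sum_{n:\,n_k<q}\Big(\frac{n_k+1}{|n|+1}\Big)^{p/2}
\leq r\,q^{1+p/2}\sum_{m\in\mathbb N^{d-1}}(1+|m|)^{-p/2}.
$$
For $d=1$ the last sum has one term. For $d\geq2$ at most
$(j+1)^{d-2}$ of its terms have $|m|=j$, so it converges when
$p/2>d-1$.
\end{proof}

By Lemma \ref{L:reduce}, $R_k$ commutes with $P_M$. Hence
$$
[P_M,S_k]=[P_M,L_k],
$$
and by Lemma \ref{L:small} this belongs to $\mathcal L^p$ for
$p>2d-2$. Theorem \ref{T:main} is proved.\qed

\section{Submodules and Quotients}\label{S:quot}

We deduce Corollary \ref{C:main} in the customary way, using the
compression formula of \cite{Arv05} and counting dimensions as in
\cite{Sha11}.

Let $K$ be the operator that multiplies homogeneous elements of
degree $m$ by $(m+1)^{-1}$. For such an element $f$, formula
(\ref{E:shift}) gives $mS_i^*f=\partial f/\partial z_i$, and
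$S_i^*f=0$ when $m=0$. The product rule therefore reads
$(m+1)S_i^*S_jf=\delta_{ij}f+mS_jS_i^*f$. This is the commutation
relation of \cite{Arv98},
\begin{equation}\label{E:comm}
[S_i^*,S_j]=K(\delta_{ij}\mathbf 1-S_jS_i^*).
\end{equation}
Likewise, Euler's identity shows that $\mathbf 1-\sum_kS_kS_k^*$ is
the projection onto the constants, which has rank $r$.

\begin{proof}[Proof of Corollary \ref{C:main}]
Put $P=P_M$ and $Q=\mathbf 1-P$, and fix $p>s$. Since $M$ is spanned
by eigenvectors of the self-adjoint operator $K$, we have $KQ=QK$.
The hypothesis on $s$ gives $KQ\in\mathcal L^p$.

Let $A_k=PS_kQ$. By Lemma \ref{L:reduce}, $A_k=PL_kQ$. The diagonal
form of $L_k^*L_k$ shows that $L_k^*L_k\leq qK$, and so
$$
A_k^*A_k\leq QL_k^*L_kQ\leq qKQ .
$$
Thus $A_k\in\mathcal L^{2p}$. Because $M$ is invariant, we may
identify $T_k$ with $QS_kQ=QS_k$. Then $T_iT_j=QS_iS_j=T_jT_i$, while
$$
T_jT_i^*=QS_jS_i^*Q,\qquad T_i^*T_j=QS_i^*S_jQ-A_i^*A_j .
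$$
Together with (\ref{E:comm}), these formulas give
$$
[T_i^*,T_j]=KQ(\delta_{ij}\mathbf 1-S_jS_i^*)Q-A_i^*A_j\in\mathcal L^p .
$$
The generators $T_k,T_k^*$ of $\mathcal A$ therefore commute with one
another modulo the ideal $\mathcal A\cap\mathcal L^p$. The quotient
by that ideal is commutative, which is (i). Finally,
$$
Q-\sum_kT_kT_k^*=Q\Big(\mathbf 1-\sum_kS_kS_k^*\Big)Q
$$
has finite rank, so (ii) follows from Proposition \ref{P:fred}.
\end{proof}

\section{Concluding Remarks}\label{S:conc}

\begin{rem}[Multiplicity]
When $r>1$ the coefficient vectors of the generators can meet at
arbitrary angles, and the projections onto the singly generated
submodules need not commute. This requires extra work in the
orthogonal decompositions of \cite{Arv05} and \cite{Dou06}. It costs
nothing in Lemma \ref{L:reduce}, because invariance can be tested on
any spanning set, orthogonal or not.
\end{rem}

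\begin{rem}[Other weights]
Lemmas \ref{L:finite} and \ref{L:reduce} do not use the values of the
weights. They hold for every inner product on
$\mathbb C[z_1,\dots,z_d]$ that makes the monomials orthogonal and
the multiplications $S_k$ bounded. In that setting $[S_k^*,S_k]$ is
diagonal, with entries $c(n)=w_k(n)^2-w_k(n-e_k)^2$, the second term
being omitted when $n_k=0$. Hence
$$
w_k(n)^2=c(n)+c(n-e_k)+\dots+c(n-n_ke_k),
$$
and for $n_k<q$ at most $q$ translates of $c$ are involved. It
follows that if $[S_k^*,S_k]\in\mathcal L^p$, then $L_k$ and
$[P_M,S_k]$ belong to $\mathcal L^{2p}$. The same holds with both
ideals replaced by the compact operators. Thus the argument also
applies to the weighted shifts considered by Douglas. The telescoping
step is the one used for edge operators in \cite{Dou06}, where it is
credited to Davidson.
\end{rem}

\begin{rem}[Limits of the method]
The operator $R_k$ first discards all terms of degree less than $q$
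in $z_k$. A monomial submodule is stable under that truncation, but a
general graded submodule is not. For this reason the argument does
not reach the results of \cite{BD26} and \cite{DFT26}.
\end{rem}

\end{document}
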